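\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,enumerate,geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NHol}{\mathrm{NHol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\conj}{\mathrm{conj}}

\begin{document}

\title{The inverse problem for the multiple holomorph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group, and let $T(G)=\NHol(G)/\Hol(G)$ be the quotient of its multiple holomorph by its holomorph. We determine all finite groups of the form $T(G)$ with $G$ finite. A non-trivial finite group $T$ occurs if and only if it has an involution $t$ for which $[T,t]$ is abelian. Necessity follows from a structure theorem for $T(G)$ that holds for every group $G$, finite or infinite. Sufficiency is proved by two constructions, both of which give metabelian groups. As applications, we show that $T(G)$ is never almost simple for finite $G$, and that the non-trivial groups $T(G)$ arising from finite $2$-groups $G$ are exactly the finite groups with a non-trivial normal $2$-subgroup.
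\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a group $G$, denote by $\Perm(G)$ the symmetric group on its underlying set, and by $\lambda(x)$ the left translation $y\mapsto xy$. Taking normalizers in $\Perm(G)$ twice, one obtains the \emph{holomorph} and the \emph{multiple holomorph}
\[
\Hol(G)=\Norm(\lambda(G))=\lambda(G)\rtimes\Aut(G),\qquad \NHol(G)=\Norm(\Hol(G)).
\]
The quotient
\[ T(G)=\NHol(G)/\Hol(G) \]
goes back to G. A. Miller \cite{Miller}. It parametrizes the regular subgroups of $\Perm(G)$ that are isomorphic to $G$ and share its holomorph. It has one obvious element, the class of the inversion map
\[ \iota:G\longrightarrow G;\qquad \iota(x)=x^{-1}. \]
This class, which we also denote by $\iota$, is an involution unless $G$ is abelian.

The first computations of $T(G)$ gave elementary abelian $2$-groups. For finite abelian $G$, it is elementary abelian of order $1$, $2$ or $4$ \cite{Miller,Mills,CDV1}. It is also an elementary abelian $2$-group for dihedral and quaternionic groups \cite{Kohl}, finite centerless perfect groups \cite{CDV2}, finite semisimple groups \cite{BF}, and groups of squarefree order \cite{Tsang squarefree}. C. Tsang \cite{Tsang centerless} proved, without assuming finiteness, that $T(G)$ has order $2$ for almost simple groups and exponent at most $2$ for complete groups and centerless perfect groups.

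Groups of odd prime power order behave differently. A. Caranti \cite{Caranti} found $p$-groups of class two for which $T(G)$ is neither abelian nor a $2$-group. Caranti and Tsang \cite{CT large} then showed that every finite group \emph{embeds} into $T(G)$ for some such $G$. Prescribing $T(G)$ \emph{exactly} is much more delicate. The papers \cite{CT small,Caranti II} construct $p$-groups of class two and exponent $p^2$ for which it is cyclic of order $p-1$. Behind all of this work lies the following question.

\begin{question}\label{question}
Which groups are isomorphic to $T(G)$ for some finite group $G$?
\end{question}

As far as we know, the only restriction noted so far that applies to all non-abelian $G$ is the presence of the involution $\iota$. We show that there is exactly one more, and so answer Question \ref{question} completely. Below, $[T,t]$ is the subgroup generated by the commutators $\tau t\tau^{-1}t^{-1}$ for $\tau\in T$, and $O_2(T)$ is the largest normal $2$-subgroup of $T$.

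\begin{thm}\label{classification}
For a non-trivial finite group $T$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item $T\simeq T(G)$ for some finite group $G$.
\item $T\simeq T(G)$ for some finite metabelian group $G$.
\item $T$ has an involution $t$ such that $[T,t]$ is abelian.
\item Either $O_2(T)\neq1$, or $T=A\rtimes C$, where $A\ne1$ is abelian of odd order and is inverted by a central involution of $C$.
\end{enumerate}
\end{thm}

This will be deduced from the more precise Theorem \ref{main thm}. Among its consequences (Theorems \ref{app1}, \ref{app2}, \ref{app3}) are the following.
\begin{enumerate}[(1)]
\item $T(G)$ has a non-trivial abelian normal subgroup for every non-abelian group $G$, finite or not.
\item A non-trivial finite group $T$ is of the form $T(G)$ for a finite $2$-group $G$ if and only if $O_2(T)\neq1$.
\item A finite primitive permutation group occurs in Question \ref{question} if and only if it is affine and contains the scalar $-1$. In particular, $S_n$ occurs if and only if $n\le4$.
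\end{enumerate}
The realization results are proved only for finite $T$, and the groups $G$ that we construct are very large.

We build on several earlier ideas. The functions $\gamma$ of Section \ref{prelim sec} are due to Caranti and Dalla Volta \cite{CDV2}. Reversing the multiplication on some factors of a direct or subdirect product is the mechanism behind \cite{CDV2,Tsang centerless}. Twisting the multiplication by an equivariant bilinear map into the center, and using quadratic maps to undo symmetric twists, come from \cite{Caranti,CT large}. Irreducible actions are used to control $\gamma$ in \cite{Caranti II}. For the study of $p$-groups through isometries of bilinear maps, see J. B. Wilson \cite{Wilson}.

\section{Preliminaries}\label{prelim sec}

Let $G$ be any group. Call a group operation $\circ$ on the set $G$ \emph{admissible} if it has identity $1$ and $\Hol(G,\circ)=\Hol(G)$. Comparing stabilizers of $1$, we then have $\Aut(G,\circ)=\Aut(G)$. We write $\conj(x)$ for the map $y\mapsto xyx^{-1}$, and $\lambda_\circ,\iota_\circ,\conj_\circ$ for the analogues of $\lambda,\iota,\conj$ in $(G,\circ)$. Put
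\[ \cO(G)=\{\mbox{admissible operations $\circ$ such that }(G,\circ)\simeq G\}.\]

For $\pi\in\Perm(G)$ with $\pi(1)=1$, let $\circ_\pi$ be the operation that makes $\pi:G\longrightarrow(G,\circ_\pi)$ an isomorphism. Its holomorph is $\pi\Hol(G)\pi^{-1}$ and its inversion map is $\pi\iota\pi^{-1}$. Each class in $T(G)$ has a representative fixing $1$, unique up to $\Aut(G)$. Hence we have a bijection
\begin{equation}\label{bijection}
T(G)\longrightarrow\cO(G);\qquad \pi\Hol(G)\mapsto\circ_\pi .
\end{equation}

For an admissible operation $\circ$, define
\[ \gamma_x=\lambda(x)^{-1}\lambda_\circ(x)\in\Aut(G),\quad\mbox{so that}\quad x\circ y=x\gamma_x(y). \]
The next lemma is known (see \cite[Theorem 5.2]{CDV2} for the first two parts). We include the proof to show that finiteness is not needed.

\begin{lem}\label{gamma lemma}
Let $\circ$ be admissible, $x,y\in G$, and $\varphi\in\Aut(G)$.
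\begin{enumerate}[$(a)$]
\item $\gamma_{\varphi(x)}=\varphi\gamma_x\varphi^{-1}$.
\item $\gamma_{xy}=\gamma_y\gamma_x$.
\item $G$ and $(G,\circ)$ have the same characteristic subgroups, with the same cosets.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because $\varphi$ preserves both operations. Associativity of $\circ$ gives $\gamma_{x\circ y}=\gamma_x\gamma_y$. Replacing $y$ by $\gamma_x^{-1}(y)$ and using (a), we get (b). If $K$ is characteristic in $G$, then $x\circ K=xK$ for all $x\in G$. Thus $K$ is a characteristic subgroup of $(G,\circ)$ with the same cosets, and (c) follows by symmetry.
\end{proof}

\section{The main theorem}

Part A below is the general restriction on $T(G)$. Parts B and C realize the two kinds of groups in Theorem \ref{classification}(d). Recall that a non-abelian $2$-group is \emph{special} if its center, derived subgroup, and Frattini subgroup coincide.

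\begin{thm}\label{main thm}
The following statements hold.
\begin{enumerate}[A.]
\item For any group $G$, the subgroup $[T(G),\iota]$ is abelian, normal in $T(G)$, and inverted by $\iota$. If $G$ has finite exponent, then the exponent of $[T(G),\iota]$ divides that of $G$.
\item Let $T=A\rtimes C$ be finite, where $A\neq1$ is abelian of odd order and is inverted by a central involution $t$ of $C$. Then there are a finite metabelian group $G$ and an isomorphism $T\longrightarrow T(G)$ sending $t$ to $\iota$.
\item Let $T$ be finite, let $A$ be an elementary abelian normal $2$-subgroup of $T$, and let $1\neq t\in A$. Then there are a finite special $2$-group $G$ and an isomorphism $T\longrightarrow T(G)$ sending $t$ to $\iota$.
\end{enumerate}
\end{thm}

The three proofs are independent, and the notation of each is local to it.

\subsection{Proof of A}

For an admissible operation $\circ$, put $\theta_\circ=\iota_\circ\iota$. The subgroup $[T(G),\iota]$ is normal, as is $[T,t]$ for any element $t$ of any group $T$. It is generated by the classes of the $\theta_\circ$ with $\circ\in\cO(G)$, and $\iota$ inverts each $\theta_\circ$. Note that $\iota$, $\iota_\circ$ and $\theta_\circ$ centralize $\Aut(G)$. Since $x^{-1}\circ\gamma_x(x)=1$, we have $\theta_\circ(x)=\gamma_x(x)$, and hence
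\[ \theta_\circ^k(x)=\gamma_x^k(x)=\gamma_{x^k}(x)\quad\mbox{for all }k\geq1.\]
So the order of $\theta_\circ$ divides the exponent of $G$ when the latter is finite. It remains to prove that the maps $\theta_1,\theta_2$ attached to any two admissible operations $\circ_1,\circ_2$ commute modulo $\Hol(G)$. We abbreviate the subscript $\circ_i$ to $i$.

Fix $c\in G$, and put
\[ L=\lambda(c),\qquad g_i=\lambda(c)^{-1}\lambda_i(c),\qquad e_i=\conj_i(c)^{-1}\conj(c).\]
An automorphism of $G$ that fixes $c$ commutes with $L$, $g_i$, $\conj(c)$ and $\conj_i(c)$ for $i=1,2$. This applies in particular to $\conj(c)$, $\conj_1(c)$ and $\conj_2(c)$. In the groups $G$ and $(G,\circ_i)$, respectively, we have
\[ \iota L\iota=L^{-1}\conj(c),\qquad \iota_i(Lg_i)\iota_i=(Lg_i)^{-1}\conj_i(c).\]
The second identity says that $\iota_iL\iota_i=(g_iLg_i)^{-1}\conj_i(c)$. It follows that
\[ \theta_iL\theta_i^{-1}=g_iLg_ie_i,\qquad\mbox{and so}\qquad \theta_i^{-1}L\theta_i=g_i^{-1}Lg_i^{-1}e_i^{-1}.\]
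Put $u=\theta_1^{-1}\theta_2\theta_1\theta_2^{-1}$. When we apply these formulas four times, the $e_i$ cancel, and we obtain
\begin{equation}\label{uLu}
uLu^{-1}=(g_2^{-1}g_1g_2g_1^{-1})\,L\,(g_1^{-1}g_2g_1g_2^{-1})=(ba)^{-1}L(ab),
\end{equation}
where $a=g_1^{-1}g_2$ and $b=g_1g_2^{-1}$.

We claim that $ab=ba$. Put $\eta_x=\lambda_1(x)^{-1}\lambda_2(x)$. Then $\eta_c=a$, and $\eta_{c^{-1}}=b$ by Lemma \ref{gamma lemma}(b). The same lemma, applied to the group $(G,\circ_1)$ and the operation $\circ_2$, shows that $\eta$ is an anti-homomorphism on $(G,\circ_1)$. Now $\conj_1(c)$ is an automorphism of $G$ that fixes $c$, so it fixes $c^{-1}$. Thus $c$ and $c^{-1}$ commute in $(G,\circ_1)$, and the claim follows.

By (\ref{uLu}), we conclude that $u\lambda(c)u^{-1}\in\lambda(G)$ for all $c\in G$. Since $u\lambda(G)u^{-1}$ and $\lambda(G)$ are both regular, they are equal, and $u\in\Hol(G)$. \qed

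\subsection{Proof of B}

We write $A$ additively and let $n$ be its exponent. The group $G$ will be a semidirect product $P\rtimes H$ of abelian groups of coprime orders.

\subsubsection*{Step 1: the group $H$}
Put $S=\{\pm1\}^2$ and $\Sigma=C\times S$, and let $\sigma_0=(t,(-1,-1))$, a central involution of $\Sigma$. Choose a prime $\ell>\max(n,2|\Sigma|)$ and an embedding of groups $j:A\longrightarrow(n\bZ/n^2\bZ)^k$. Define a $\Sigma$-module $H=H_1\oplus H_2\oplus H_3\oplus H_4$ as follows.
\begin{itemize}
\item For $i=1,2$, let $H_i=\bZ/n\bZ$, on which $(c,(\varepsilon_1,\varepsilon_2))$ acts as $\varepsilon_i$.
\item Let $H_3$ consist of the functions $f:C\longrightarrow(\bZ/n^2\bZ)^k$ with $f(tc)=-f(c)$. Here $C$ acts by left translation and $(\varepsilon_1,\varepsilon_2)$ acts as $\varepsilon_1\varepsilon_2$.
\item Let $H_4$ consist of the functions $f:\Sigma\longrightarrow\bF_\ell$ with $f(\sigma_0\sigma)=-f(\sigma)$. Here $\Sigma$ acts by left translation, and this action is faithful.
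\end{itemize}
Then $H$ has odd exponent $e=n^2\ell$, and $\sigma_0$ acts on it as $-1$. We identify $A$ with a $C$-submodule of $nH_3$ via $a\mapsto(c\mapsto j(c^{-1}a))$. Every homomorphism $H\longrightarrow A$ vanishes on $A$, so the automorphisms of $H$ that induce the identity on $H/A$ form the group $\Gamma_0=1+\Hom(H,A)$. Put $\Gamma=\Gamma_0S$, which is normalized by $C$.

Let $\Xi$ be the set of characters $\chi:H\longrightarrow\bZ/e\bZ$ that vanish on $A$ and whose restriction to $H_4$ has trivial stabilizer in $\Sigma$.

\begin{lem}\label{Xi lemma}
The common kernel of the characters in $\Xi$ is $A$. If $\alpha\in\Aut(H)$ satisfies $\alpha\chi\in\Sigma\chi$ for all $\chi\in\Xi$, then $\alpha\in C\Gamma$.
\end{lem}

\begin{proof}
The characters of $H_4$ with non-trivial stabilizer lie in a union of fewer than $|\Sigma|$ proper subspaces. A vector space over $\bF_\ell$ is not a union of fewer than $\ell$ proper subspaces. Hence the remaining characters span the dual of $H_4$, and the first claim follows. For the same reason, $\alpha$ acts on the dual of $H_4$ as a single element of $\Sigma$, which we may assume to be $1$. For $\chi\in\Xi$, the equality $\alpha\chi=\sigma\chi$ then forces $\sigma=1$. So $\alpha$ fixes $\Xi$ pointwise, and $\alpha\in\Gamma_0$.
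\end{proof}

\subsubsection*{Step 2: the group $G$}
For each $\chi\in\Xi$ and each transversal $C'$ of $\langle t\rangle$ in $C$, choose a prime $q(\chi,C')\equiv1\pmod e$, so that these primes are all distinct. Let
\[ \Omega=\{(q(\chi,C'),\sigma\chi):\chi,C'\mbox{ as above},\ \sigma\in C'\times S\}. \]
Fixing an embedding $\bZ/e\bZ\longrightarrow\bF_q^\times$ for each of these primes $q$, we view every $\omega\in\Omega$ as a non-trivial homomorphism from $H$ to the corresponding $\bF_q^\times$. The group $\Aut(H)$ acts on such homomorphisms, and we have:
\begin{enumerate}[(i)]
\item $\Omega\cap\Omega^{-1}=\emptyset$, and $\Omega\cup\Omega^{-1}$ is $C\Gamma$-invariant.
\item If $\alpha\in\Aut(H)$ and $\alpha\Omega\subseteq\Omega\cup\Omega^{-1}$, then $\alpha\in C\Gamma$.
\item The stabilizer of $\Omega$ in $\Aut(H)$ is $\Gamma$.
\end{enumerate}
Indeed, (i) holds because $\Sigma$ acts freely on $\Xi$ and $C'\times S$ is a transversal of $\langle\sigma_0\rangle$. Part (ii) follows from Lemma \ref{Xi lemma}. For (iii), note that $\Gamma$ preserves $\Omega$, while for $1\ne c\in C$ some transversal $C'$ contains $1$ but not $c$.

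Let $P_\omega$ be the additive group of the field in which $\omega$ takes values. Put $P=\prod_{\omega\in\Omega}P_\omega$, and let $G$ be the set $P\times H$ with the product
\[ (v,h)(v',h')=\big((\omega(h')^{-1}v_\omega+\omega(h)v'_\omega)_{\omega\in\Omega},\ h+h'\big).\]
Then $G=P\rtimes H$, where $h$ acts on $P_\omega$ as $\omega(h)^2$. Since $|H|$ is odd, the $H$-modules $P_\omega$ are non-trivial and pairwise non-isomorphic.

The group $D=\prod_\omega\Aut(P_\omega)$ acts on $G$ by automorphisms, with fixed subgroup $H$. Let us set $v_{\omega^{-1}}=v_\omega$. By (i), the group $C\Gamma$ then acts on the set $G$, through its action on $H$ and by permuting the coordinates of $v$. The subgroup $\Gamma$ acts by automorphisms. By the Schur--Zassenhaus theorem, any automorphism of $G$ preserves $H$ after composition with an element of $\conj(P)$, and it then permutes the $P_\omega$. So (iii) gives $\Aut(G)=\conj(P)D\Gamma$. Therefore $\Hol(G)$ is generated by
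\begin{enumerate}[(1)]
\item the groups $D$ and $\Gamma$;
\item the maps that add $b\,\omega(h)$ to the coordinate $v_\omega$ of $(v,h)$, where $\omega\in\Omega\cup\Omega^{-1}$ and $b$ is a scalar (these are the left and right translations by the $P_\omega$);
\item the maps $(v,h)\mapsto(v,h+h')$ for $h'\in H$.
\end{enumerate}

\subsubsection*{Step 3: embedding $T$ into $T(G)$}
The group $C$ permutes these generators by conjugation, so $C\subseteq\NHol(G)$. For $h\in H$, let $h_1,h_2\in\bZ/n\bZ$ be its first two components. For $a\in A$, define
\[ \theta_a(h)=h+h_1h_2a,\qquad \Delta_a(h,h')=(h_1h_2'+h_2h_1')a,\]
so that
\begin{equation}\label{theta a}
\theta_a(h+h')=\theta_a(h)+\theta_a(h')+\Delta_a(\theta_a(h),\theta_a(h')).
\end{equation}
Let $\theta_a$ act on $G$ through the second coordinate. It commutes with the generators (1) and (2). By (\ref{theta a}), it conjugates a generator (3) into the product of a generator (3) and an element of $\Gamma_0$. Hence $\theta_a\in\NHol(G)$.

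Since $\theta_a\theta_{a'}=\theta_{a+a'}$ and $c\theta_ac^{-1}=\theta_{ca}$, we obtain a homomorphism $T\longrightarrow T(G)$. If $\theta_ac\in\Aut(G)$, then $\theta_a$ is additive on $H$, so $a=0$, and then $c=1$ by the proof of (iii). The homomorphism is thus injective. The inversion $\iota(v,h)=(-v,-h)$ is the product of $\sigma_0$ and an element of $D$, so $t$ is sent to $\iota$.

\subsubsection*{Step 4: counting}
By (\ref{bijection}), it remains to show that $|\cO(G)|\le|A||C|$. Let $\circ\in\cO(G)$. By Lemma \ref{gamma lemma}(c), the set $P$ is a normal Hall subgroup of $(G,\circ)$. The fixed set $H$ of $D$ is a complement to it. Both are abelian under $\circ$ because $(G,\circ)\simeq G$.

For $v,v'\in P$, the expression $\gamma_v(v')-v'=v\circ v'-v-v'$ is symmetric and additive in $v'$, hence bi-additive. It is equivariant under $-1\in D$ and $|P|$ is odd, so it vanishes. Thus $\circ$ agrees with addition on $P$.

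For $h\in H$, the automorphism $\gamma_h$ centralizes $D$ by Lemma \ref{gamma lemma}(a). It therefore preserves $H$ and each $P_\omega$. So it fixes each $\omega$ and induces the identity on $H/A$. Hence $(h,h')\mapsto\gamma_h(h')-h'$ is a symmetric bi-additive $S$-equivariant map $H\times H\longrightarrow A$. It vanishes when either argument is in $H_4$, and comparing characters of $S$ shows that it can only pair $H_1$ with $H_2$. So it equals $\Delta_a$ for some $a\in A$.

Next, fix $\omega\in\Omega$, and let $\gamma_h$ act on $P_\omega$ as the scalar $\eta(h)$. Then $\eta$ is a character of $H$. For $v\in P_\omega$, we have $vhv^{-1}=((1-\omega(h)^2)v)\,h$. Computing $\gamma_{vhv^{-1}}$ by parts (a) and (b) of Lemma \ref{gamma lemma}, we find that
\[ \gamma_{(1-\omega(h)^2)v}=\gamma_h^{-1}\conj(v)\gamma_h\conj(v)^{-1}=\conj\big((\eta(h)^{-1}-1)v\big).\]
Since $\omega^2\neq1$ and $\conj$ is injective on $P_\omega$, there is a scalar $\kappa$ such that
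\[ \gamma_v=\conj(-\kappa v)\mbox{ for all }v\in P_\omega,\qquad \eta^{-1}=\kappa\omega^2+(1-\kappa).\]
Linear independence of characters forces $\kappa\in\{0,1\}$. If $\kappa=0$, then $h\circ v=hv$ and $v\circ h=vh$. If $\kappa=1$, then $h\circ v=vh$ and $v\circ h=hv$. Let $\Omega'$ be obtained from $\Omega$ by inverting those $\omega$ for which $\kappa=1$. The pair $(a,\Omega')$ determines $\gamma$ on $H$ and on $P$, so it determines $\circ$.

By (\ref{theta a}), the map $\theta_a:H\longrightarrow(H,\circ)$ is an isomorphism, and it is the identity modulo $A$. Thus $(G,\circ)$ is isomorphic to the group built in Step 2 from $\Omega'$ in place of $\Omega$. Since $(G,\circ)\simeq G$, the Schur--Zassenhaus theorem gives $\Omega'=\alpha\Omega$ for some $\alpha\in\Aut(H)$. By (ii) and (iii), this leaves at most $|C|$ possibilities for $\Omega'$. \qed

\subsection{Proof of C}

Here $T$ need not split over $A$, and $t$ may lie in $[T,t]$. All vector spaces are over $k=\bF_2$. We shall embed $T$ into an algebra $Y$ and construct bilinear maps $c_y:V\times V\longrightarrow Z$ for $y\in Y$ with two properties. They are the only bilinear maps with a certain group of symmetries (Lemma \ref{invariant lemma}), and the alternating ones have no unexpected symmetries (Lemma \ref{rigid lemma}). The group $G$ will be the central extension defined by $c_1$, and $\cO(G)$ will correspond to the $c_\tau$ with $\tau\in T$.

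\subsubsection*{Step 1: the spaces $Y$ and $R$}
The elements $(a-1)(\tau-1)$, with $a\in A$ and $\tau\in T$, span an ideal of the group algebra $k[T]$. Let $Y$ be the quotient algebra. Fix a transversal of $A$ in $T$. The natural map $k[T]\longrightarrow k[T/A]$ factors through $Y$. So does the linear map $k[T]\longrightarrow A$ sending $a\tau$ to $a$, for $a\in A$ and $\tau$ in the transversal. Together they separate the elements of $T$, so we may regard $T$ as a subset of $Y$.

The set $Y_0=\{a-1:a\in A\}$ is an ideal of $Y$. For all $y\in Y$, $y_0\in Y_0$ and $\tau\in T$, we have
\begin{equation}\label{Y facts}
y+yt\in Y_0,\qquad y_0t=y_0,\qquad \tau+Y_0=A\tau.
\end{equation}

Let $B$ be a vector space with basis $b_1,b_2,b_3$. Let $R$ be the quotient of $B\otimes B\otimes Y$ by the relations
\[ [b',b,y]=[b,b',yt],\qquad [b,b,y_0]=0\qquad(b,b'\in B,\ y\in Y,\ y_0\in Y_0),\]
where $[b,b',y]$ denotes the image of $b\otimes b'\otimes y$. The group $\GL(B)\times T$ acts on $R$, with $T$ acting by left multiplication on $Y$. By (\ref{Y facts}), it is enough to impose the relations on basis vectors, and we get
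\begin{equation}\label{R decomposition}
R=\bigoplus_{i\le j}[b_i,b_j,Y],\qquad [b_i,b_j,Y]\simeq\begin{cases}Y&\mbox{if }i<j,\\ Y/Y_0&\mbox{if }i=j.\end{cases}
\end{equation}
For $0\ne y\in Y_0$, the rule $b\wedge b'\mapsto[b,b',y]$ embeds $\Lambda^2B$ into $R$. Its image $R_y$ has dimension $3$ and determines $y$.

\begin{lem}\label{R lemma}
Every $\GL(B)$-equivariant bilinear map $\mu:B\times B\longrightarrow R$ has the form $\mu(b,b')=[b,b',y]$ for some $y\in Y$.
\end{lem}

\begin{proof}
Write $\mu(b_1,b_2)=\sum_{i\le j}[b_i,b_j,y_{ij}]$. This element is fixed by the transvection $b_3\mapsto b_3+b_1$, which by (\ref{R decomposition}) gives $y_{23}=0$ and $y_{13}+y_{33}\in Y_0$. The transvection $b_3\mapsto b_3+b_2$ similarly gives $y_{13}=0$. After subtracting $[\,\cdot\,,\cdot\,,y_{12}]$ from $\mu$, we therefore have
\[ \mu(b,b')=[b,b,y_{11}]+[b',b',y_{22}] \]
for all linearly independent $b,b'$. Comparing the $[b_1,b_1,Y]$-components in $\mu(b_1,b_2+b_3)=\mu(b_1,b_2)+\mu(b_1,b_3)$ gives $y_{11}\in Y_0$. Likewise $y_{22}\in Y_0$. So $\mu$ vanishes on independent pairs, and hence identically.
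\end{proof}

\subsubsection*{Step 2: the space $Z$ and a random labeling}
Let $D=\GL(R)\times\GL(B)\times T$ act on the set $X=\GL(R)$ by
\[ (d,g,\tau)\cdot x=d\,x\,(g,\tau)^{-1},\]
where $(g,\tau)$ is viewed as a linear map on $R$. For $n\ge3$, put
\[ K=\GL_n(k)^D,\qquad N=K\rtimes D,\qquad F=\bigotimes_{D}k^n,\qquad Z=F\otimes R.\]
The regular wreath product $N$ acts on $F$, with $D$ permuting the tensor factors. It acts on $X$ through $D$, on $B$ through $\GL(B)$, and on the factor $R$ of $Z$ through $\GL(R)$. Let $N_0$ be the kernel of the projection $N\longrightarrow T$. We need the facts
\begin{equation}\label{F facts}
\End_K(F)=k,\qquad \Hom_K(F\otimes F,F)=0.
\end{equation}
The first holds because $F$ is an absolutely irreducible $K$-module. This also shows that $N_0$ is irreducible on $Z$. For the second, by restricting to one factor of $K$, it suffices to show that an equivariant bilinear map $m:k^n\times k^n\longrightarrow k^n$ is zero. For independent $e,e'$, the stabilizer of $e$ and $e'$ fixes only the vectors in their span. So $m(e,e')=\alpha e+\alpha'e'$ with constants $\alpha,\alpha'$, and additivity forces $\alpha=\alpha'=0$.

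Put $\varrho=n^{|D|-2}$. On $F$, we also have
\begin{equation}\label{rank}
\mathrm{rank}(\nu-1)\ge\varrho\quad\mbox{for all }1\ne\nu\in N.
\end{equation}
To see this, we find a subspace $F'$ of dimension at least $\varrho$ with $F'\cap\nu F'=0$. If $\nu\in K$, then some component of $\nu$ moves a vector $e$, and we take the tensors with $e$ in that position. If $\nu\notin K$, then $\nu$ sends the tensors with a given $e\neq0$ in one position to the tensors with some $e'$ in a second position. We then take the tensors with $e$ in the first position and a fixed $e''\notin\{0,e'\}$ in the second. In particular, $N$ is faithful on $F$, and hence on $Z$.

Let $\cP$ be the set of vectors of $F$ with trivial stabilizer in $N$. Let $\cE$ be the set of linear maps $F\longrightarrow Z$ of the form $f\mapsto\nu f\otimes r$, with $\nu\in N$ and $0\ne r\in R$.

\begin{lem}\label{label lemma}
For large $n$, there is an $N$-equivariant map $\cP\longrightarrow X$, $p\mapsto x_p$, such that for every $x\in X$ the fiber $\cP_x$ has the following properties.
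\begin{enumerate}[$(a)$]
\item Every subset of $F$ of size at most $4$ has a translate contained in $\cP_x$.
\item If a linear map $F\longrightarrow Z$ agrees at each point of $\cP_x$ with some member of $\cE$, which may depend on the point, then it belongs to $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
The objects $D,X,R$ do not depend on $n$. We have $\log|N|=O(n^2)$ and $|D|\ge168$, so $|N|2^{-\varrho/2}\to0$ as $n\to\infty$. Give one point of each $N$-orbit in $\cP$ an independent uniformly random label in $X$, and extend equivariantly. Points in distinct orbits then have independent uniform labels. Fix $x\in X$.

Consider a set of at most four distinct vectors $f_i$. Call $f\in F$ \emph{good} if the $f+f_i$ lie in $\cP$ and in pairwise distinct orbits. Otherwise $\nu(f+f_i)=f+f_j$ for some $i,j$ and some $\nu\ne1$. By (\ref{rank}), this happens for at most $16|N|2^{-\varrho}|F|\le|F|/2$ vectors $f$. A given translate of our set shares an orbit with the translate by $f'$ for at most $16|N|$ vectors $f'$. So we can select at least $|F|/(32|N|)$ good vectors whose translates involve pairwise distinct orbits. Hence (a) fails for this set with probability at most
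\begin{equation}\label{probability}
(1-|X|^{-4})^{|F|/(32|N|)}.
\end{equation}

Next, consider a linear map $\alpha\notin\cE$. The difference of two distinct members of $\cE$ has rank at least $\varrho$. This is (\ref{rank}) if they involve the same $r$, and otherwise the difference is injective. So at most one member of $\cE$ differs from $\alpha$ by a map of rank less than $\varrho/2$, and it agrees with $\alpha$ on at most half of $F$. The other members together agree with $\alpha$ on at most $|N||R|2^{-\varrho/2}|F|$ vectors. Also $|F\setminus\cP|\le|N|2^{-\varrho}|F|$. Thus, for large $n$, there are at least $|F|/4$ points of $\cP$ at which $\alpha$ differs from every member of $\cE$. They meet at least $|F|/(4|N|)$ orbits, so the probability that none has label $x$ is again at most (\ref{probability}).

There are $2^{O((\dim F)^2)}$ conditions in all, whereas $|F|/|N|\ge2^{(\dim F)/2}$ for large $n$. The total probability of failure therefore tends to $0$.
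\end{proof}

We fix such an $n$ and such a labeling.

\subsubsection*{Step 3: the maps $c_y$}
Choose integers $m(p)\ge3$ for $p\in\cP$, with $m(p)=m(p')$ if and only if $p'\in Np$. Let $I$ be the set consisting of $m(p)$ numbered copies of each $p\in\cP$. For $i\in I$, write $p_i$ for the underlying point and $x_i$ for its label.

A \emph{triple} is a $3$-element subset $s$ of $I$ whose members have a common label $x_s$ and satisfy $\sum_{i\in s}p_i=0$. Its points are the non-zero vectors of a plane $E_s\subseteq F$. For each triple $s$, let $U_s$ be a copy of $k^3$. Put
\[ W=\bigoplus_{i\in I}ke_i\oplus\bigoplus_sW_s,\qquad W_s=U_s\oplus\Hom(U_s,E_s),\qquad e_s=\sum_{i\in s}e_i.\]
Let $kX$ be the vector space with basis $X$. Define a symmetric bilinear map $\beta:W\times W\longrightarrow F\otimes kX$ as follows. The summands $ke_i$ and $W_s$ are pairwise orthogonal, the subspaces $U_s$ and $\Hom(U_s,E_s)$ are totally isotropic, and
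\[ \beta(e_i,e_i)=p_i\otimes x_i,\qquad\beta(u,h)=h(u)\otimes x_s\quad(u\in U_s,\ h\in\Hom(U_s,E_s)).\]
Then $\beta$ is non-degenerate. The group $N$ permutes $I$, preserving the numbering of copies, and it permutes the triples. So it acts on $W$, where $U_s\longrightarrow U_{\nu s}$ is the identity of $k^3$. The map $\beta$ is $N$-equivariant. Hence $N$ normalizes the isometry group
\[ L=\{\varphi\in\GL(W):\beta(\varphi w,\varphi w')=\beta(w,w')\mbox{ for all }w,w'\in W\}.\]

\begin{lem}\label{delta lemma}
The linear map $\delta:W\longrightarrow F\otimes kX$ given by $\delta(w)=\beta(w,w)$ is surjective. Its kernel is spanned by the $W_s$ and the $e_s$.
\end{lem}

\begin{proof}
By Lemma \ref{label lemma}(a), every vector of $F$ is a sum of two points of any given $\cP_x$. So $\delta$ is surjective, and every $i\in I$ lies in a triple. Clearly $\delta$ kills the $W_s$ and the $e_s$. It remains to show that any linear form $\psi$ killing them factors through $\delta$.

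Replacing one copy of a point by another in a triple, we see that $\psi(e_i)$ depends only on $p_i$. Denote it by $\psi(p_i)$, and fix $x\in X$. Then $\psi(p+p')=\psi(p)+\psi(p')$ whenever $p,p',p+p'\in\cP_x$. For $f\in F$, set
\[ \tilde\psi(f)=\psi(p)+\psi(p+f),\quad\mbox{where }p,\,p+f\in\cP_x.\]
If $p'$ is another choice, pick $q$ with $q,q+f,q+p,q+p'\in\cP_x$. Then $\psi(p)=\psi(q)+\psi(q+p)$ and $\psi(p+f)=\psi(q+f)+\psi(q+p)$. So $p$ gives the value $\psi(q)+\psi(q+f)$, and so does $p'$. Thus $\tilde\psi$ is well-defined. Choosing $p$ with $p,p+f,p+f+f'\in\cP_x$ shows that $\tilde\psi$ is additive. It agrees with $\psi$ on $\cP_x$, as required.
\end{proof}

Put $V=W\otimes B$. Let $F\otimes kX$ map $R$ to $Z$ by the rule $(f\otimes x)\cdot r=f\otimes x(r)$. For $y\in Y$, define
\[ c_y:V\times V\longrightarrow Z;\qquad c_y(w\otimes b,w'\otimes b')=\beta(w,w')\cdot[b,b',y].\]
The assignment $y\mapsto c_y$ is linear and injective. From (\ref{Y facts}) and (\ref{R decomposition}), we see that
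\begin{equation}\label{c facts}
c_y(v',v)=c_{yt}(v,v'),\qquad c_y\mbox{ is alternating}\iff y\in Y_0.
\end{equation}
Let $N$ act diagonally on $V$. Let $L$ act on $V$ through $W$, and trivially on $Z$. This gives a subgroup $LN=L\rtimes N$ of $\GL(V)\times\GL(Z)$. If $\nu\in LN$ has image $\tau$ in $T$, then the definition of the action on $X$ gives
\begin{equation}\label{c equivariance}
\nu\, c_y(v,v')=c_{\tau y}(\nu v,\nu v').
\end{equation}

\begin{lem}\label{invariant lemma}
Every $LN_0$-equivariant bilinear map $V\times V\longrightarrow Z$ equals $c_y$ for some $y\in Y$.
\end{lem}

\begin{proof}
View the map as an $L$-invariant and $N_0$-equivariant bilinear map
\[ \Delta:W\times W\longrightarrow M,\qquad M=F\otimes\Hom(B\otimes B,R).\]
For each triple $s$, the group $\GL(U_s)$ is contained in $L$. It acts on $W_s$ as on $U_s\oplus U_s^*\oplus U_s^*$, and trivially on the other summands. The natural module of $\GL_3(k)$ is absolutely irreducible and is not isomorphic to its dual. Hence $W_s$ is $\Delta$-orthogonal on both sides to the other summands, and $U_s$ and $\Hom(U_s,E_s)$ are totally $\Delta$-isotropic. Moreover, there are linear maps $\psi_s,\psi_s':E_s\longrightarrow M$ such that
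\[ \Delta(u,h)=\psi_s(h(u)),\qquad\Delta(h,u)=\psi_s'(h(u)).\]

Let $0\neq\chi\in U_s^*$, and consider the automorphism of $W$ given by
\[ u\mapsto u+\chi(u)e_s\quad(u\in U_s),\qquad e_i\mapsto e_i+\chi\otimes p_i\quad(i\in s),\]
where $\chi\otimes p_i\in\Hom(U_s,E_s)$. It is the identity on $\Hom(U_s,E_s)$ and on all remaining summands. It lies in $L$, because $\beta(e_s,e_s)=0$ and $\chi(u)\beta(e_s,e_i)=\beta(u,\chi\otimes p_i)$ for $i\in s$. Apply it to the equalities $\Delta(u,e_i)=\Delta(e_i,u)=0$, where $\chi(u)=1$. We obtain
\begin{equation}\label{shear}
\big(\Delta(e_s,e_i),\Delta(e_i,e_s)\big)=\begin{cases}(\psi_s(p_i),\psi_s'(p_i))&\mbox{if }i\in s,\\(0,0)&\mbox{if }i\notin s.\end{cases}
\end{equation}

If $s\cap s'=\{i\}$, then (\ref{shear}) gives $\psi_s(p_i)=\Delta(e_s,e_{s'})=\psi_{s'}'(p_i)$. Given any two triples containing $i$, there is a third that meets each of them exactly in $\{i\}$, since every point has at least three copies. It follows that the elements $\psi_s(p_i)$ and $\psi'_s(p_i)$, for $s\ni i$, are all equal. These common values sum to zero over each triple. By Lemma \ref{delta lemma}, there is a unique linear map $\psi:F\otimes kX\longrightarrow M$ with
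\[ \psi(p_i\otimes x_i)=\psi_s(p_i)=\psi_s'(p_i)\quad\mbox{whenever }i\in s.\]
Since $\psi$ is determined by $\Delta$, it is $N_0$-equivariant.

By (\ref{shear}), the map $\Delta-\psi\beta$ vanishes when either argument lies in some $W_s$ or equals some $e_s$. By Lemma \ref{delta lemma}, it descends to a $K$-equivariant bilinear map on $F\otimes kX$ with values in $M$. As $K$-modules, both of these spaces are direct sums of copies of $F$. So (\ref{F facts}) shows that $\Delta=\psi\beta$, and also that $\psi(f\otimes x)=f\otimes\mu_x$ for some bilinear maps $\mu_x:B\times B\longrightarrow R$. Equivariance under $(d,g,1)\in D$ reads
\[ \mu_{dxg^{-1}}(gb,gb')=d\mu_x(b,b').\]
Thus $\mu_x=x\mu_1$, and $\mu_1$ is $\GL(B)$-equivariant. Lemma \ref{R lemma} completes the proof.
\end{proof}

\subsubsection*{Step 4: rigidity}
Let $0\neq y\in Y_0$. Call the subspaces $e_i\otimes B$ and $W_s\otimes B$ the \emph{blocks} of $V$. They are pairwise orthogonal under $c_y$. For $x\in X$, let $W(x)$ be the sum of the $ke_i$ and $W_s$ with label $x$, and write $\beta=\beta_x\otimes x$ on $W(x)$. Identifying $\Lambda^2B$ with $x(R_y)$, we have
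\begin{equation}\label{wedge}
c_y(w\otimes b,w'\otimes b')=\beta_x(w,w')\otimes(b\wedge b')\quad\mbox{for }w,w'\in W(x).
\end{equation}
In particular, $c_y$ is non-degenerate. Its values span $Z$, because each $\cP_x$ spans $F$ and the $x(R_y)$ span $R$.

\begin{lem}\label{rigid lemma}
Let $y,y'\in Y_0$ be non-zero. If $(\varphi,\psi)\in\GL(V)\times\GL(Z)$ satisfies
\[ c_{y'}(\varphi v,\varphi v')=\psi c_y(v,v')\quad\mbox{for all }v,v'\in V,\]
then $(\varphi,\psi)\in LN$.
\end{lem}

\begin{proof}
For a $3$-dimensional subspace $S$ of $Z$, put $V_S=\{v\in V:c_y(v,V)\subseteq S\}$. Let $d_y(S)$ be the dimension of $V_S$ modulo the radical of the restriction of $c_y$ to $V_S$. We first show that
\begin{equation}\label{dS}
d_y(S)=\begin{cases}3m(p)&\mbox{if }S=p\otimes x_p(R_y)\mbox{ with }p\in\cP,\\0&\mbox{otherwise}.\end{cases}
\end{equation}
By orthogonality, $V_S$ is the sum of its intersections with the blocks. Note that $b\wedge B$ has dimension $2$ for $b\ne0$. If $v\in W_s\otimes B$ has a non-zero component in $U_s\otimes B$, then $c_y(v,V)$ contains a subspace $E_s\otimes(b\wedge B)$ of dimension $4$. So $V_S$ meets this block inside $\Hom(U_s,E_s)\otimes B$, which is totally isotropic. If $V_S$ meets $e_i\otimes B$ in dimension at most $1$, then the intersection is again totally isotropic. The dimension is larger exactly when $S=p_i\otimes x_i(R_y)$, and then $V_S$ contains the whole block. This proves (\ref{dS}).

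We have $d_{y'}(\psi S)=d_y(S)$. By the choice of $m$, for each $p\in\cP$ there is $p'\in Np$ such that
\begin{equation}\label{points}
\psi(p\otimes x_p(R_y))=p'\otimes x_{p'}(R_{y'}).
\end{equation}
Let $0\ne r\in R$, and choose $x\in X$ with $r\in x(R_y)$. By (\ref{points}), the linear map $f\mapsto\psi(f\otimes r)$ agrees with a member of $\cE$ at each point of $\cP_x$. Lemma \ref{label lemma}(b) then gives $\nu_r\in N$ and $0\ne r^*\in R$ such that
\[ \psi(f\otimes r)=\nu_rf\otimes r^*\quad\mbox{for all }f\in F.\]
If $r_1\ne r_2$, then $r_1^*\neq r_2^*$ because $\psi$ is injective, so $r_1^*,r_2^*$ are independent. Since $\nu_{r_1}f\otimes r_1^*+\nu_{r_2}f\otimes r_2^*=\psi(f\otimes(r_1+r_2))$ is a pure tensor, we get $\nu_{r_1}f=\nu_{r_2}f$ for all $f$. So $\nu_r$ is independent of $r$. After composing $(\varphi,\psi)$ with an element of $N$, and changing $y'$ according to (\ref{c equivariance}), we may assume that $\psi=1\otimes\psi_0$ with $\psi_0\in\GL(R)$.

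Now (\ref{points}) says that $\psi_0x(R_y)=x(R_{y'})$ for all $x\in\GL(R)$. In particular, the stabilizer of $R_y$ in $\GL(R)$ stabilizes $R_{y'}$. Hence $R_y=R_{y'}$ and $y=y'$. Then $\psi_0$ preserves every $3$-dimensional subspace of $R$. Since $\dim R>3$, it follows that $\psi_0=1$. Thus $\varphi$ is an isometry of $c_y$.

Let $v,v'$ lie in blocks with distinct labels $x,x'$. Then $c_y(v,V)\subseteq E\otimes R$ and $c_y(V,v')\subseteq E'\otimes R$, where $E,E'$ are subspaces of $F$ whose non-zero vectors lie in $\cP_x,\cP_{x'}$, respectively. Since $E\cap E'=0$, the element $c_y(\varphi v,v')=c_y(v,\varphi^{-1}v')$ is zero. By non-degeneracy, $\varphi$ preserves each $W(x)\otimes B$.

Finally, fix $w,w'\in W(x)$ and $\ell\in F^*$, and define $\Phi,\Phi'\in\End(B)$ by
\[ \Phi b=(\ell\beta_x(\cdot,w')\otimes1)\,\varphi(w\otimes b),\qquad\Phi'b=(\ell\beta_x(w,\cdot)\otimes1)\,\varphi^{-1}(w'\otimes b).\]
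By (\ref{wedge}), we have $\Phi b\wedge b'=b\wedge\Phi'b'$, and so $b\wedge\Phi b\wedge b'=0$ for all $b,b'$. Thus every non-zero $b$ is an eigenvector of $\Phi$, and $\Phi$ is a scalar. The forms $\ell\beta_x(\cdot,w')$ span the dual of $W(x)$, so $\varphi=\varphi_0\otimes1$ for some $\varphi_0\in\GL(W)$ preserving each $W(x)$. By (\ref{wedge}), we have $\varphi_0\in L$.
\end{proof}

\subsubsection*{Step 5: the group $G$}
For $y\in Y$, let $G_y$ be the set $V\times Z$ with the operation
\[ (v,z)\circ_y(v',z')=(v+v',\,z+z'+c_y(v,v')).\]
Put $G=G_1$. In $G_y$, squares are given by $c_y(v,v)$ and commutators by $c_{y+yt}$. If $G_y$ is non-abelian, then $0\ne y+yt\in Y_0$, so $G_y$ is special with center $Z$ by Step 4. This applies to $G$.

Suppose that $G\longrightarrow G_y$ is an isomorphism. It preserves commutators, so by Lemma \ref{rigid lemma} it induces on $(V,Z)$ an element of $LN$. Let $\tau$ be the image of this element in $T$. Squares are also preserved, so $c_y-c_\tau$ is alternating by (\ref{c equivariance}). By (\ref{c facts}) and (\ref{Y facts}), we obtain
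\begin{equation}\label{iso}
y\in A\tau.
\end{equation}
In particular, every automorphism of $G$ induces an element of $LN$ whose image in $T$ lies in $A$. Conversely, if $\nu\in LN$ has image $\tau$, then $(v,z)\mapsto(\nu v,\nu z)$ is an isomorphism $G\longrightarrow G_\tau$. So $LN_0$ acts on $G$ by automorphisms. We claim that
\begin{equation}\label{OG}
\cO(G)=\{\circ_\tau:\tau\in T\}.
\end{equation}

Let $\tau\in T$. For $\xi,\xi'\in G$ with images $v,v'$ in $V$, we have $\xi\circ_\tau\xi'=\xi\xi'c_{\tau-1}(v,v')$. Since $a(\tau-1)=\tau-1$ in $Y$ for all $a\in A$, it follows from (\ref{c equivariance}) that $c_{\tau-1}$ is $\Aut(G)$-equivariant. Hence $\Aut(G)\subseteq\Aut(G_\tau)$, with equality because $G_\tau\simeq G$ is finite. The map $\xi'\mapsto\xi'c_{\tau-1}(v,v')$ is an automorphism of $G$, so the left translations of $G_\tau$ lie in $\Hol(G)$. Thus $\Hol(G_\tau)=\Hol(G)$ and $\circ_\tau\in\cO(G)$.

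Conversely, let $\circ\in\cO(G)$. Since $N_0$ is irreducible on the center $Z$, this is the unique minimal characteristic subgroup of $G$. By Lemma \ref{gamma lemma}(c), the same is true in $(G,\circ)\simeq G$. Hence $\circ$ is commutative modulo $Z$. By Lemma \ref{gamma lemma}(a),(b), the $\gamma_\xi$ form a normal $2$-subgroup of $\Aut(G)$, which must act trivially on the irreducible module $Z$. So the element of $LN$ induced by $\gamma_\xi$ lies in $L$, and it acts on $V$ as $\varphi_\xi\otimes1$ for some $\varphi_\xi\in\GL(W)$.

Suppose that $\xi,\xi'$ have images $w\otimes b$ and $w'\otimes b'$, with $b,b'$ independent. Commutativity modulo $Z$ gives
\[ w\otimes b+\varphi_\xi(w')\otimes b'=w'\otimes b'+\varphi_{\xi'}(w)\otimes b,\]
whence $\varphi_\xi(w')=w'$. As $w'$ is arbitrary, $\varphi_\xi=1$. Such elements $\xi$ generate $G$, so every $\gamma_\xi$ is trivial on both $V$ and $Z$. We may therefore view $\gamma$ as a homomorphism $G\longrightarrow\Hom(V,Z)$, that is, as a bilinear map $V\times V\longrightarrow Z$. This map is $LN_0$-equivariant by Lemma \ref{gamma lemma}(a). Lemma \ref{invariant lemma} then shows that $\circ=\circ_y$ for some $y\in Y$, and (\ref{iso}) gives $y\in T$. This proves (\ref{OG}).

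The subgroup $T$ of $N$ acts on the set $G$, and $\tau$ acts as an isomorphism $G\longrightarrow G_\tau$. The operations $\circ_\tau$ are pairwise distinct. By (\ref{bijection}) and (\ref{OG}), this action induces an isomorphism $T\longrightarrow T(G)$. By (\ref{c facts}), the operation $\circ_t$ is the opposite of $\circ_1$, so $t$ is sent to $\iota$. \qed

\section{Applications}

We begin with the classification stated in the introduction.

\begin{proof}[Proof of Theorem $\ref{classification}$]
Clearly (b) implies (a), and (d) implies (b) by parts B and C of Theorem \ref{main thm}. When $O_2(T)\ne1$, we take $A$ in part C to consist of the elements of order at most $2$ in the center of $O_2(T)$.

Assume (a). If $G$ is non-abelian, then (c) holds by part A. If $G$ is abelian, then $T(G)$ is an elementary abelian $2$-group \cite{Miller,CDV1}, and (c) holds because $T\ne1$.

Finally, assume (c), and put $A=[T,t]$. This is an abelian normal subgroup inverted by $t$. If $A=1$, then $t$ is central and $O_2(T)\ne1$. If $|A|$ is even, then again $O_2(T)\neq1$. Otherwise, $\langle t\rangle$ is a Sylow $2$-subgroup of the normal subgroup $A\langle t\rangle$. The Frattini argument gives $T=AC$, where $C$ is the centralizer of $t$. Since $t$ inverts $A$ and $|A|$ is odd, we have $A\cap C=1$. So (d) holds.
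\end{proof}

The next result needs no finiteness assumption.

\begin{thm}\label{app1}
For every non-abelian group $G$, the quotient $T(G)$ has a non-trivial abelian normal subgroup. In particular, it is not almost simple.
\end{thm}

\begin{proof}
By part A of Theorem \ref{main thm}, we may take $[T(G),\iota]$ if this is non-trivial, and $\langle\iota\rangle$ otherwise.
\end{proof}

Question \ref{question} also has a complete answer within the class of $2$-groups.

\begin{thm}\label{app2}
A non-trivial finite group $T$ is isomorphic to $T(G)$ for some finite $2$-group $G$ if and only if $O_2(T)\ne1$. In that case, $G$ may be chosen to be special.
\end{thm}

\begin{proof}
Sufficiency follows from part C of Theorem \ref{main thm}. For necessity, we may assume as above that $G$ is non-abelian. The normal closure of $\iota$ is $[T(G),\iota]\langle\iota\rangle$, which is a non-trivial $2$-group by part A.
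\end{proof}

We end with primitive groups, for which the criterion is especially simple.

\begin{thm}\label{app3}
Let $T$ be a finite primitive permutation group of degree at least $2$. Then $T\simeq T(G)$ for some finite group $G$ if and only if $T=\bF_p^d\rtimes T_0$ is affine and the subgroup $T_0$ of $\GL_d(\bF_p)$ contains $-1$. The last condition is automatic when $p=2$.
\end{thm}

\begin{proof}
Such affine groups satisfy Theorem \ref{classification}(d). Conversely, suppose that $T$ satisfies (d). Then it has a non-trivial abelian normal subgroup. So $T$ is affine, and the translation group $\bF_p^d$ is its only non-trivial abelian normal subgroup. If $p$ is odd, then $O_2(T)=1$, and (d) provides an element that inverts $\bF_p^d$.
\end{proof}

For example, $S_n$ occurs exactly when $n\le4$, and $A_n$ with $n\geq3$ occurs exactly when $n=4$. The perfect groups $\mathrm{AGL}_d(\bF_2)$ with $d\geq3$ all occur. For odd $p$, the group $\mathrm{ASL}_d(\bF_p)$ occurs exactly when $d$ is even.

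\end{document}
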